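\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTf}{\mathrm{OPT}_{\mathrm{open}}}
\newcommand{\OPTc}{\mathrm{OPT}_{\mathrm{conn}}}
\newcommand{\Nom}{\textnormal{\textsc{Nominate}}}
\newcommand{\Bud}{\textnormal{\textsc{BudgetCut}}}

\title{Tight and Nearly Tight Bounds for\\ Random-Order Online Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal competitive ratio for online metric facility location in random order is known to lie between $2$ and $2.42$ for uniform opening costs, and between $3$ and $4.27$ for arbitrary opening costs.
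We close both gaps when the optimal clusters are large. If every facility of an optimal solution serves at least $K$ requests, then the optimal ratios tend to exactly $2$ and $3$ as $K\to\infty$. The rate does not depend on the metric, the opening costs, or the number of clusters.
With no assumption on the instance, we give a simple $3.27$-competitive algorithm for arbitrary opening costs, which is within $9\%$ of the lower bound.
Both algorithms know the number of requests. Without this knowledge the ratio $2$ is unattainable: every algorithm then has ratio at least $2.145$, even for uniform costs and arbitrarily large clusters.
\end{abstract}

\section{Introduction}
In Meyerson's online facility location problem~\cite{Mey01}, requests from a known metric space appear one at a time. Each must be connected at once, and permanently, to an open facility. The algorithm pays the length of every connection, and it pays $f_i$ to open a facility at a site $i$. In the \emph{uniform model}, every point is a site and all costs are equal. In the \emph{general model}, the sites and their costs are arbitrary. We consider random order: an adversary fixes $n$ requests, and they are then shuffled uniformly.

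Constant competitive ratios have been known in both models since~\cite{Mey01}, and the main question is what the right constants are. For the uniform model, Kaplan, Naori and Raz~\cite{KNR23} proved an upper bound of $3$ and a lower bound of $2$. Huang and Jiang~\cite{HJ26} lowered the upper bound to $2.42$ by letting the opening rule depend on the arrival time. For the general model, Peng and Tang~\cite{PT26} improved Meyerson's ratio of $33$ to $4.2674$ and proved a lower bound of $3$. The last two algorithms know $n$, and so do ours.

\paragraph{The Exact Constants for Large Clusters.}
Call an instance \emph{$K$-large} if it has an optimal solution in which every facility serves at least $K$ requests. This is the analogue of the small-bids assumption in online allocation. It holds, for example, whenever $n\ge K$ and a facility costs at least $K$ times as much as any single connection.

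The known obstacles all persist for large $K$. The lower bounds $2$ and $3$ hold for every $K$. So does the result of~\cite{HJ26} that no rule based only on time and distance improves on their ratio, since the diameter of those hard instances tends to zero. We show that the two lower bounds are the truth in this regime.

\begin{theorem}[See Theorems~\ref{thm:nominate} and~\ref{thm:lb}]\label{thm:intro-large}
On $K$-large instances, the optimal random-order competitive ratio lies between $2$ and $2+O(K^{-1/10})$ in the uniform model, and between $3$ and $3+O(K^{-1/10})$ in the general model.
\end{theorem}

The hidden constants are absolute. A cluster size depending only on $\eps$ therefore suffices for the ratios $2+\eps$ and $3+\eps$. The clusters may overlap, their sizes and costs may span any number of scales, and there may be $\Omega(n)$ of them. Theorem~\ref{thm:nominate} also allows small clusters, provided that they carry a sufficiently small share of the optimum.

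\paragraph{A Nearly Optimal Algorithm for All Instances.}
Our second result makes no assumption on the clusters. It reduces the gap in the general model from $1.27$ to $0.27$.

\begin{theorem}[See Theorem~\ref{thm:budget}]\label{thm:intro-general}
In the general model there is a randomized algorithm with random-order competitive ratio $49/15<3.27$. It processes each request with one scan over the sites.
\end{theorem}

This is also below the ratio $3.2805$ obtained in~\cite{PT26} for the special case of equal costs on prescribed sites.

\paragraph{The Horizon Is Necessary.}
The algorithms of~\cite{Mey01,KNR23} do not know $n$. Huang and Jiang showed that time helps among rules that otherwise see only the current request and the open facilities. We prove a separation that applies to all algorithms.

\begin{theorem}[See Theorem~\ref{thm:horizon}]\label{thm:intro-horizon}
For every $K$, an algorithm that is not given $n$ has ratio at least $4/(2-e^{-2})>2.145$ on $K$-large instances of the uniform model.
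\end{theorem}

We do not determine the optimal ratios over all instances. The algorithm behind Theorem~\ref{thm:intro-large} solves one offline problem exactly, and we do not know how to match its guarantee in polynomial time.

\subsection{Our Techniques}
Throughout, requests arrive at independent exponential times. A cluster of size $k$ is thus first seen at time about $1/k$. Sections~\ref{sec:large} and~\ref{sec:general} do not depend on each other, and each has its own notation.

\subsubsection{The $\Nom$ Algorithm}
Suppose we were told which request comes first in each optimal cluster, and what the facility of that cluster costs. We could then open the nearest site of at most that cost. This would give ratio $2$ in the uniform model and $3$ in general. A cutoff rule has to guess this information. An eager cutoff opens too many facilities, and a reluctant one leaves clusters poorly served. This tension produces the constants in~\cite{HJ26,PT26}.

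We separate proposing a facility from paying for it. During a very short first phase, we open facilities reluctantly and \emph{nominate} sites generously. The nominees include a good site for each large cluster that still needs one, and their total price is $O_\eps(\OPT)$. A short second phase provides a fresh sample. We then buy the set of nominees that performs best on this sample.

The danger is overfitting, because the sample may contain only a constant number of requests per cluster. Two facts prevent it. First, the reluctant rule has already served each large cluster so well that a single request needs to gain only a tiny fraction of a nominee's price, so gains can be truncated. Second, for truncated gains, the sampling error over all sets of nominees is controlled by their total \emph{price} (Lemma~\ref{lem:sampling}). There is no dependence on the number of sites or of cost scales.

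\subsubsection{The $\Bud$ Algorithm}
Peng and Tang use one penalized distance to decide both which site to buy and whether to buy it. We decouple these decisions. The site is chosen with a heavy penalty on its cost. Each request also has a budget that grows with time. It remains willing to buy as long as its expected spending so far, plus its current distance, exceeds this budget.

We split the analysis of a cluster at the first purchase made by one of its requests. The site bought then may be a poor one, and the resulting loss is not acceptable at every possible purchase time. We show that it is acceptable after \emph{integration} over the purchase time, since an early purchase yields a surplus. The set of willing requests only shrinks, so early times carry at least as much weight as late ones. Finally, any later spending beyond a fixed allowance is matched with purchases that bring a facility closer to the center of the cluster. Such purchases almost pay for themselves.

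\subsection{Related Work}
In adversarial order the optimal ratio is $\Theta(\log n/\log\log n)$~\cite{Fot08}. Models between adversarial and random order are studied in~\cite{Lan18,KNR23,GLR26}, and~\cite{GS21} surveys random-order algorithms.

We build on several earlier ideas. Analyzing a cluster through a distinguished opening goes back to~\cite{Mey01,KNR23}. Time-dependent cutoffs, and anchoring a cluster at its first request, come from~\cite{HJ26}. Choosing a site by distance plus a time-dependent multiple of its cost comes from~\cite{PT26}, and the opening rule in our first phase is theirs with a different clock. The hidden hubs in Section~\ref{sec:lower} come from~\cite{KNR23,PT26}, and the exponential weights there come from ski rental~\cite{KMMO94}.

Learning from a short prefix is standard for allocation with small bids~\cite{DH09}, and uniform sampling has long been used for $k$-median with large clusters~\cite{MOP04}. Prefix samples also appear in no-substitution clustering~\cite{HS20,Mos21,HMS21}. The sample sizes in these clustering results grow with the number of clusters, which is given in advance, and there are no opening costs or irrevocable connections.

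\section{Preliminaries}\label{sec:prelim}
An instance consists of a metric space $(M,d)$, a finite set of sites $i\in M$ with costs $f_i>0$, and a multiset $U$ of $n$ requests. In the uniform model, every point is a site of cost $1$. (There $M$ may also be infinite, since each site chosen below for a request can be taken to be the request itself.) Write $x^+=\max\{x,0\}$, $f(S)=\sum_{i\in S}f_i$ and $d(u,\varnothing)=\infty$. The optimum is
\[
\OPT=\min_S\Big\{f(S)+\sum_{u\in U}d(u,S)\Big\}.
\]
An algorithm has competitive ratio $\gamma$ on a class of instances if $\E[\ALG]\le\gamma\,\OPT$ on each of them. The expectation is over the order and the algorithm's coins.

Fix any optimal solution. It partitions $U$ into clusters. For a cluster $C$ with facility $c$, put $r_u=d(u,c)$ for $u\in C$, and $R(C)=\sum_{u\in C}r_u$. Let $\OPTf=\sum_Cf_c$ and $\OPTc=\sum_CR(C)$.

\paragraph{The exponential clock.}
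Our algorithms draw independent $\mathrm{Exp}(1)$ variables $E_1,\dots,E_n$ and give the $j$th request the time $\sum_{l\le j}E_l/(n-l+1)$. These are the order statistics of $n$ independent exponentials. As the order is uniform, the arrival times $(t_u)_{u\in U}$ are independent $\mathrm{Exp}(1)$ variables. Let $F_{t-}$ and $F_t$ be the open facilities just before and just after time $t$. A process $Y(t)$ is \emph{predictable} if it is determined by $t$ and the arrivals strictly before $t$. We use the following standard identity.

\begin{lemma}[Compensation]\label{lem:comp}
For every request $u$ and every predictable $Y$ that is nonnegative or bounded by a polynomial in $t$,
\[
\E[Y(t_u)]=\E\int_0^{t_u}Y(t)\,dt .
\]
\end{lemma}
\begin{proof}
Condition on all other arrival times, and let $y(t)$ be the value of $Y(t)$ when $t_u\ge t$. Both sides equal $\int_0^\infty y(t)e^{-t}dt$.
\end{proof}

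\section{The Optimal Algorithm for Large Clusters}\label{sec:large}
In this section we analyze Algorithm~\ref{alg:nominate} and prove the upper bounds in Theorem~\ref{thm:intro-large}.

Fix $\eps\in(0,1/3]$, and let $\tau=\eps^9$ and $\tau'=\tau-\ln(1-\eps^2)$. Define
\[
\sigma_v(y)=\min_i\{d(v,i)+yf_i\}.
\]
This function is $1$-Lipschitz in $v$. It is increasing and piecewise linear in $y$, and its slope is the cost of the minimizing site. Let $i_v(x)$ be a fixed cheapest site within distance $x$ of $v$, if there is one.

The algorithm builds a set $J$ of nominees until time $\tau$. For a point $u$, a site $j\in J$ and a set $S\subseteq J$, define the \emph{baseline} and the \emph{truncated gains}
\[
\ell(u)=\min\{d(u,F_\tau),\sigma_u(1)\},\qquad
g_j(u)=\min\{\eps^8f_j,\ (\ell(u)-d(u,j))^+\},\qquad
g_S(u)=\max_{j\in S}g_j(u),
\]
with $g_\varnothing=0$. Let $V$ be the requests arriving after $\tau$, and let $P\subseteq V$ be those arriving by $\tau'$. Put
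\[
G(S)=\sum_{u\in V}g_S(u),\qquad \widehat G(S)=\eps^{-2}\sum_{u\in P}g_S(u).
\]

\begin{algorithm}[h]
\caption{$\eps$-\Nom}\label{alg:nominate}
\begin{algorithmic}[1]
\State $J\gets\varnothing$
\For{each request $v$, arriving at time $t$}
  \If{$t\le\tau$}
    \State $B_v(t)\gets\min\{d(v,F_{t-}),\sigma_v(t/\eps)\}$
    \State If $d(v,F_{t-})>\sigma_v(t/\eps)$, open a site attaining $\sigma_v(t/\eps)$
    \For{each $x\in\{(1+\eps)^z:z\in\mathbb Z\}$ with $x\le B_v(t)$}
      \State If $i_v(x)$ exists and costs at most $x/(\eps t)$, add it to $J$
    \EndFor
  \Else
    \State If $v$ is the first request after $\tau'$, open a set $\widehat S\subseteq J$ maximizing $\widehat G(S)-f(S)$
    \State If no open facility is within $\sigma_v(1)$ of $v$, open a site attaining $\sigma_v(1)$
  \EndIf
  \State Connect $v$ to a closest open facility
\EndFor
\end{algorithmic}
\end{algorithm}

For a request $u$ in a cluster with facility $c$, let $s_u$ be the distance from $u$ to the nearest site of cost at most $f_c$. Then $s_u\le r_u$ always, and $s_u=0$ in the uniform model.

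\begin{theorem}\label{thm:nominate}
On every instance, $\eps$-$\Nom$ satisfies
\[
\E[\ALG]\le(2+30\eps)\OPT+\sum_{u\in U}s_u+2\Xi,
\qquad\text{where}\quad \Xi=\sum_Cf_c\,|C|\,e^{-\eps^9|C|}.
\]
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:intro-large}]
For $K\ge3^{10}$, take $\eps=K^{-1/10}$. The function $ke^{-\eps^9k}$ decreases for $k\ge\eps^{-9}$. Hence $\Xi\le Ke^{-K^{1/10}}\OPT=O(\eps)\OPT$ on $K$-large instances. The sum of the $s_u$ is at most $\OPT$, and it is zero in the uniform model. For smaller $K$, any constant-competitive algorithm suffices.
\end{proof}

We first bound the cost of the first phase and the price of the nominees. We then exhibit a good set of nominees, and finally show that the sample finds one that is almost as good.

\subsection{The First Phase}
Consider a cluster $C$, and let $p$ be its first request, arriving at time $T$. Then $p$ is uniform in $C$ and independent of $T$, and $T$ is exponential with mean $1/|C|$. In particular,
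\begin{equation}\label{eq:anchor}
\E\sum_{u\in C}d(u,p)\le\E\sum_{u\in C}(r_u+r_p)=2R(C).
\end{equation}
For $v\in C$, define $Q_v=d(v,p)+\sigma_p(T/\eps)$, and let $Q=\sum_{v\in U}Q_v$. Since $\sigma_p(T/\eps)\le r_p+Tf_c/\eps$,
\begin{equation}\label{eq:Q}
\E[Q]\le3\OPTc+\OPTf/\eps\le\OPT/\eps .
\end{equation}

\begin{lemma}[First phase]\label{lem:first}
The expected cost paid up to time $\tau$ is at most $\OPTf+4\eps\OPT$. Moreover, $\E[f(J)]\le2\OPT/\eps^3$.
\end{lemma}
\begin{proof}
Define $B_v(t)$ for all $t\le\tau$ by the formula in the algorithm. We claim that $B_v(t)\le Q_v$. For $t\le T$, this follows from $\sigma_v(t/\eps)\le\sigma_v(T/\eps)\le Q_v$. For $T<t\le\tau$, it follows from $d(p,F_T)\le B_p(T)\le\sigma_p(T/\eps)$. We now apply Lemma~\ref{lem:comp} three times for each request $v$.

\emph{Connection.} If $v$ arrives at time $t\le\tau$, it connects at distance at most $B_v(t)$. Its expected connection cost in this phase is therefore at most $\tau\E[Q_v]$.

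\emph{Opening.} The times $t\le\tau$ with $d(v,F_{t-})>\sigma_v(t/\eps)$ form an initial interval. On this interval $\sigma_v(t/\eps)=B_v(t)\le Q_v$. The site that $v$ would open at time $t$ costs $\eps\frac{d}{dt}\sigma_v(t/\eps)$ for almost every $t$. So the expected opening cost of $v$ is at most $\eps\E[Q_v]$.

\emph{Nomination.} Only grid points $x\le Q_v$ can be used. For each of them, the site $i_v(x)$, of cost $f$ say, can be nominated for $x$ only until time $x/(\eps f)$. It thus contributes at most $x/\eps$ to the integral. The geometric sum over $x\le Q_v$ is at most $2Q_v/\eps^2$.

Summing over $v$ and using~\eqref{eq:Q} gives both statements.
\end{proof}

\subsection{A Good Set of Nominees}
Let $L=\sum_{u\in V}\ell(u)$.

\begin{lemma}[Comparison set]\label{lem:comparison}
We have $\E[L]\le2\OPT/\eps+\Xi$. There is a random set $S^*\subseteq J$ such that
\[
\E[f(S^*)+L-G(S^*)]\le\OPTf+2\OPTc+\sum_{u\in U}s_u+2\eps\OPT+\Xi .
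\]
\end{lemma}
\begin{proof}
Fix a cluster $C$. With probability $e^{-\tau|C|}$ we have $T>\tau$. In that case we use only $\ell(u)\le\sigma_u(1)\le r_u+f_c$ for $u\in C$. If $T\le\tau$, then
\begin{equation}\label{eq:baseline}
\ell(u)\le d(u,p)+B_p(T)\le Q_u\qquad(u\in C).
\end{equation}
Hence $\E[L]\le\E[Q]+\OPTc+\Xi$, which gives the first statement.

Suppose $T\le\tau$, and let $x$ be the smallest grid point with $x\ge s_p+\eps Tf_c$. We put at most one site into $S^*$ for this cluster, of cost at most $f_c$, so that
\begin{equation}\label{eq:served}
\ell(u)-g_{S^*}(u)\le d(u,p)+x\qquad(u\in C).
\end{equation}
If $x>B_p(T)$, then~\eqref{eq:baseline} already gives~\eqref{eq:served}. Otherwise consider $j=i_p(x)$. It exists and $f_j\le f_c\le x/(\eps T)$, so $p$ nominates it. Put $j$ into $S^*$. Since $T/\eps\le\eps^8$,
\[
B_p(T)\le\sigma_p(T/\eps)\le x+\eps^8f_j .
\]
Together with~\eqref{eq:baseline}, this shows that the truncation does no harm:
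\[
\ell(u)-g_j(u)\le\max\{\ell(u)-\eps^8f_j,\ d(u,j)\}\le d(u,p)+x .
\]

Finally, $x\le(1+\eps)(s_p+\eps Tf_c)$. By~\eqref{eq:anchor} and the independence of $p$ and $T$, the expected contribution of $C$ to $L-G(S^*)$ is at most
\[
\Prb[T\le\tau]\cdot2R(C)+(1+\eps)\Big(\sum_{u\in C}s_u+\eps f_c\Big)+\Prb[T>\tau]\big(R(C)+|C|f_c\big).
\]
Sum over the clusters, and use $s_u\le r_u$ and $f(S^*)\le\OPTf$.
\end{proof}

\subsection{Learning from the Sample}
Condition on the history up to time $\tau$. This fixes $V$, $J$ and the gains. Each request of $V$ then belongs to $P$ independently with probability $\eps^2$.

\begin{lemma}[Sampling error]\label{lem:sampling}
Let $Z=\max_{S\subseteq J}|\widehat G(S)-G(S)|$. Under this conditioning, $\E[Z]\le\eps^2L+4\eps^4f(J)$.
\end{lemma}
\begin{proof}
Write $\pi=\eps^2$. We slice the gains by magnitude. For $z\in\mathbb Z$, let
\[
g^z_S(u)=\min\{g_S(u),2^{z+1}\}-\min\{g_S(u),2^z\}\in[0,2^z].
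\]
Then $g_S=\sum_zg_S^z$ and $g^z_S\le g^z_J$. Define $G^z$ and $\widehat G^z$ from these slices, and put $X_S^z=\widehat G^z(S)-G^z(S)$. The slice $g_S^z$ depends only on $S\cap J_z$, where $J_z=\{j\in J:\eps^8f_j>2^z\}$. It vanishes if $J_z$ is empty.

Fix $z$ with $J_z\neq\varnothing$, and let $\theta=\pi^22^{-z}$. Fix $S$ and a sign, and put $y_u=\pm\theta g^z_S(u)/\pi$. Then $|y_u|\le\pi\le1$, so $e^{y_u}-1-y_u\le y_u^2\le\pi|y_u|$. By independence,
\[
\E\big[e^{\pm\theta X^z_S}\big]
=\prod_{u\in V}e^{-\pi y_u}\big(1+\pi(e^{y_u}-1)\big)
\le\exp\Big(\pi\sum_{u\in V}(e^{y_u}-1-y_u)\Big)
\le e^{\theta\pi G^z(J)} .
\]
There are at most $2^{|J_z|+1}\le e^{2|J_z|}$ distinct variables $\pm X_S^z$. Jensen's inequality therefore gives
\[
\E\max_S|X_S^z|\le\pi G^z(J)+\frac{2|J_z|}{\theta}=\pi G^z(J)+\frac{2}{\pi^2}\,2^z|J_z| .
\]
Now sum over $z$. We have $\sum_zG^z(J)=G(J)\le L$, and
\[
\sum_z2^z|J_z|=\sum_{j\in J}\ \sum_{z:\,2^z<\eps^8f_j}2^z\le2\eps^8f(J).\qedhere
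\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nominate}]
Apart from the purchase of $\widehat S$, a request $u\in P$ costs at most $\ell(u)$, and a request $u\in V\setminus P$ costs at most $\ell(u)-g_{\widehat S}(u)$. (If no request follows $\tau'$, define $\widehat S$ in the same way for the analysis.) Since $g_{\widehat S}\le\ell$, the cost paid after time $\tau$ is at most
\[
f(\widehat S)+L-G(\widehat S)+\sum_{u\in P}\ell(u)\ \le\ f(S^*)+L-G(S^*)+2Z+\sum_{u\in P}\ell(u),
\]
where the inequality uses the choice of $\widehat S$. By the three lemmas above, the last two terms have total expectation at most
\[
3\eps^2\E[L]+8\eps^4\E[f(J)]\le22\eps\OPT+\Xi .
\]
Adding the first-phase cost from Lemma~\ref{lem:first} and the bound of Lemma~\ref{lem:comparison} proves the theorem.
\end{proof}

\section{The Budget Cutoff Algorithm}\label{sec:general}
In this section we analyze Algorithm~\ref{alg:budget} and prove Theorem~\ref{thm:intro-general}. The constants are
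\[
b=\frac{15}4,\quad \lambda=\frac{37}{20},\quad \Gamma=1+\lambda,\quad \rho=3+\frac1b=\frac{49}{15},\quad
\alpha=1+\frac b\Gamma=\frac{44}{19},\quad \beta=\frac{\rho b}{\Gamma}=\frac{245}{57}.
\]
They satisfy
\begin{equation}\label{eq:constants}
1<\alpha\le\Gamma,\qquad 1<\beta\le2\alpha,\qquad 0\le2-\frac\lambda b\le\lambda,\qquad (b+1)^2\le\Gamma\Big(2b+\frac1\alpha\Big).
\end{equation}
The two sides of the last inequality are $22.5625$ and $22.605\ldots$. For a request $v$, define
\[
H_v(t)=\min_i\Big\{\frac{d(v,i)}b+tf_i\Big\},\qquad
\Lambda_v(t)=\min_i\{\rho\,d(v,i)+\Gamma tf_i\},\qquad
\Theta_v(t)=\Lambda_v(t)-H_v(t).
\]
Let $j_v(t)$ be a fixed cheapest site attaining $H_v(t)$. Write $x_v(t)$ for its distance from $v$ and $\varphi_v(t)$ for its cost.

The function $H_v$ is concave and piecewise linear with slope $\varphi_v$. Thus $\varphi_v$ is nonincreasing and $x_v$ is nondecreasing. Also $\Lambda_v(t)=\rho bH_v(t/\beta)$, so $\Lambda_v(t)$ is attained by $j_v(t/\beta)$. Consequently $\Theta_v$ is continuous and increasing, with slope $\Gamma\varphi_v(t/\beta)-\varphi_v(t)>0$. We think of $\Lambda_v$ as the budget of $v$ and of $H_v$ as its expected spending.

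\begin{algorithm}[h]
\caption{\Bud}\label{alg:budget}
\begin{algorithmic}[1]
\For{each request $v$, arriving at time $t$}
  \If{$d(v,F_{t-})>\Theta_v(t)$}
    \State Buy $j_v(t)$, that is, open it unless it is already open
  \EndIf
  \State Connect $v$ to a closest open facility
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:budget}
On every instance, $\Bud$ satisfies $\E[\ALG]\le3.23\,\OPTf+\frac{49}{15}\OPTc$.
\end{theorem}

For the rest of the section, fix a cluster $C$ with facility $c$, and write $f=f_c$. Section~\ref{sec:allowance} contains all the reasoning about different opening costs. Section~\ref{sec:decomp} decomposes the cost of $C$, and Section~\ref{sec:over} bounds the one term that remains.

\subsection{An Allowance for Each Request}\label{sec:allowance}
If the first purchase in $C$ happens at time $t$, we will allow a request $v$ to spend $r_v/b+g_v(t)$. Part~(a) of the next lemma says that this is affordable on average over $t$. Part~(b) will show that a request that spends more could have made a useful purchase earlier.

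\begin{lemma}[Allowance]\label{lem:allowance}
For every $v\in C$ there is a deterministic function $g_v\ge0$, of at most linear growth, with the following properties.
\begin{enumerate}
\item[(a)] The function $\psi_v(s)=x_v(s)-r_v+g_v(s)-\Gamma fs$ satisfies $\int_0^t\psi_v(s)\,ds\le0$ for all $t\ge0$.
\item[(b)] If $t,\theta\ge0$ and $\delta:=H_v(\theta)-r_v/b-g_v(t)>0$, then
\[
t+\frac{\delta}{\alpha f}\le\frac\theta\alpha
\qquad\text{and}\qquad
\Theta_v(\theta)-2r_v-x_v(\theta/\alpha)\ge\lambda\delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the subscript $v$. Let
\[
h(t)=\min_{i:\,d(v,i)\ge r}\Big\{\frac{d(v,i)-r}{b}+tf_i\Big\}.
\]
The site $c$ takes part in this minimum. Hence $h$ is concave and piecewise linear, $h(0)=0$, and its slopes lie in $(0,f]$. Also $H-r/b\le h$. Define
\[
W=\Big(\sup_{s>0}\ \min\{h(\beta s),\ r-x(s)\}\Big)^+,\qquad g(t)=\max\{h(\alpha t),W\}.
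\]

\emph{Proof of (b).} We have $0<\delta\le h(\theta)-h(\alpha t)$. Thus $\theta>\alpha t$ and $\delta\le f(\theta-\alpha t)$, which is the first inequality.

Let $(x_1,\varphi_1)$ and $(x_2,\varphi_2)$ be the distances and costs of the sites $j(\theta/\beta)$ and $j(\theta/\alpha)$. Since $h(\theta)>W$, the definition of $W$ at $s=\theta/\beta$ gives
\begin{equation}\label{eq:x1}
r-x_1\le W\le g(t).
\end{equation}
The second site is optimal at time $\theta/\alpha$, so $\theta(\varphi_1-\varphi_2)\ge\alpha(x_2-x_1)/b$. We also have $\Lambda(\theta)=\rho x_1+\Gamma\theta\varphi_1$ and $H(\theta)\le x_2/b+\theta\varphi_2$. Using $\Gamma\alpha/b=1+\Gamma/b$, we obtain
\[
\Lambda(\theta)-\Gamma H(\theta)-x_2
\ge\rho x_1-\Big(1+\frac\Gamma b\Big)x_2+\frac{\Gamma\alpha}{b}(x_2-x_1)
=\Big(2-\frac\lambda b\Big)x_1 .
\]
Therefore
\begin{align*}
\Theta(\theta)-2r-x_2-\lambda\delta
&=\Lambda(\theta)-\Gamma H(\theta)-x_2-\Big(2-\frac\lambda b\Big)r+\lambda g(t)\\
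&\ge\lambda g(t)-\Big(2-\frac\lambda b\Big)(r-x_1).
\end{align*}
This is nonnegative by~\eqref{eq:x1} and~\eqref{eq:constants}.

\emph{Proof of (a).} Write $\psi=\psi_1+\psi_2$, where
\[
\psi_1(s)=(W-h(\alpha s))^+-(r-x(s))^+,\qquad
\psi_2(s)=(x(s)-r)^++h(\alpha s)-\Gamma fs .
\]
We show that each part has a nonpositive integral over $[0,t]$.

For $\psi_1$ we may assume $W>0$. Let $s_0$ solve $h(\beta s_0)=W$. If $s<s_0$, then $h(\beta s)<W$, so the supremum defining $W$ is approached at times later than $s$. As $r-x$ is nonincreasing, $r-x(s)\ge W$. Hence $\psi_1\le0$ on $[0,s_0)$, which settles $t\le s_0$. By concavity, $h(y)\ge Wy/(\beta s_0)$ for $y\le\beta s_0$. So for $t>s_0$,
\[
\int_0^t(W-h(\alpha s))^+ds\le\frac{W\beta s_0}{2\alpha}\le Ws_0\le\int_0^t(r-x(s))^+ds .
\]

For $\psi_2$, note that $(x(s)-r)^+\le b\,(h(s)-sh'(s))$ wherever $h$ is differentiable. Indeed, the right side is nonnegative by concavity. If $x(s)>r$, then $j(s)$ also attains $h(s)$, and equality holds. It thus suffices to prove
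\begin{equation}\label{eq:linear}
\int_0^t\big[b\,(h(s)-sh'(s))+h(\alpha s)\big]ds\le\frac{\Gamma ft^2}{2}.
\end{equation}
The left side is linear in $h$. Moreover, $h$ is a nonnegative combination of functions $\min\{s,k\}$ with $k\in(0,\infty]$, and the weights sum to at most $f$. It is therefore enough to bound the left side of~\eqref{eq:linear} by $\Gamma t^2/2$ when $h(s)=\min\{s,k\}$. If $t\le k$, it is at most $\alpha t^2/2\le\Gamma t^2/2$. If $t>k$, it equals
\[
(b+1)kt-\Big(b+\frac1{2\alpha}\Big)k^2\le\frac{(b+1)^2\,t^2}{4b+2/\alpha}\le\frac{\Gamma t^2}{2},
\]
by~\eqref{eq:constants}.
\end{proof}

\subsection{Cost Decomposition}\label{sec:decomp}
Call $v\in C$ \emph{active} at time $t$ if $t\le t_v$ and $d(v,F_{t-})>\Theta_v(t)$. Let $A_t$ be the set of active requests of $C$. It is predictable. Distances to the open facilities decrease and thresholds increase, so $A_t$ only shrinks. Let $e_v$ be the right endpoint of the interval on which $v$ is active. A request buys exactly when it is active on arrival.

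By Lemma~\ref{lem:comp}, the expected opening cost of $v$ is at most $\E\int_0^{e_v}\varphi_v(t)\,dt\le\E[H_v(e_v)]$. It therefore suffices to bound the expected sum of the \emph{charges}
\[
\chi_v=H_v(e_v)+d(v,F_{t_v}).
\]

Let $T$ be the first time at which a request of $C$ buys, and call this request $p$ the \emph{pivot}. If there is none, put $T=\infty$ and $A_T=\varnothing$, and read all expressions involving $p$ as zero. Apply Lemma~\ref{lem:comp} to each $u\in C$ with $Y(t)=\one[t\le T,\,u\in A_t]\,\Psi(t,A_t,u)$, and sum over $u$. For every deterministic $\Psi$ of polynomial growth in $t$, this gives
\begin{equation}\label{eq:pivot}
\E[\Psi(T,A_T,p)]=\E\int_0^T\sum_{u\in A_t}\Psi(t,A_t,u)\,dt .
\end{equation}

Let $a_v(t)=r_v+x_v(t)$. For $t\ge T$, let $X(t)$ be the minimum of $a_u(t_u)$ over the requests $u\in C$ that have bought by time $t$. Then $X$ is nonincreasing, $X(T)=a_p(T)$, and $d(c,F_t)\le X(t)$. For $v\in A_T$, define the \emph{overspending}
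\[
\delta_v=\big(H_v(e_v)-r_v/b-g_v(T)\big)^+,
\qquad\text{and let}\qquad
Z=\sum_{v\in A_T}\big(\delta_v-(X(T)-X(t_v))\big).
\]

\begin{lemma}[Decomposition at the pivot]\label{lem:decomp}
$\E\sum_{v\in C}\chi_v\le\rho R(C)+\Gamma f+\E[Z]$.
\end{lemma}
\begin{proof}
A request $v\notin A_T$ never buys, and $e_v\le T$. By the continuity of $\Theta_v$, its connection cost is at most $\Theta_v(e_v)$. Hence
\[
\chi_v\le\Lambda_v(e_v)\le\rho r_v+\Gamma fe_v .
\]
A request $v\in A_T$ has $e_v\ge T$ and connects at distance at most $r_v+X(t_v)$. Since $\rho=3+1/b$,
\begin{align*}
\chi_v&\le r_v/b+g_v(T)+\delta_v+r_v+X(t_v)\\
&=\rho r_v+\Gamma fT+\big(a_p(T)-a_v(T)\big)+\psi_v(T)+\delta_v-\big(X(T)-X(t_v)\big).
\end{align*}
Summing over $C$ gives
\[
\sum_{v\in C}\chi_v\le\rho R(C)+\Gamma f\sum_{v\in C}\min\{e_v,T\}+\sum_{v\in A_T}\big(a_p(T)-a_v(T)\big)+\sum_{v\in A_T}\psi_v(T)+Z .
\]
We evaluate the three sums with~\eqref{eq:pivot}. Taking $\Psi=1$,
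\[
\E\sum_{v\in C}\min\{e_v,T\}=\E\int_0^T|A_t|\,dt=\Prb[T<\infty]\le1 .
\]
The second sum has expectation $\E\int_0^T\sum_{u,v\in A_t}(a_u(t)-a_v(t))\,dt=0$. The third has expectation
\[
\sum_{v\in C}\E\int_0^{\min\{e_v,T\}}|A_t|\,\psi_v(t)\,dt .
\]
On each sample path $|A_t|$ is nonincreasing, so it is a sum of indicators of initial intervals. Each of these integrals is therefore nonpositive by Lemma~\ref{lem:allowance}(a).
\end{proof}

\subsection{Bounding the Overspending}\label{sec:over}

\begin{lemma}[Overspending]\label{lem:over}
$\E[Z]\le\alpha\kappa f/2$, where $\kappa=\lambda(e^{1/\lambda}-1)-1$.
\end{lemma}
\begin{proof}
Call $v$ \emph{improving} at a time $s>T$ if $v\in A_s$ and
\[
X(s-)-a_v(s)\ge\lambda\alpha f\,(s-T).
\]
This property is predictable. We first show that each $v\in A_T$ is improving for a duration of at least $\delta_v/(\alpha f)$.

Suppose $\delta_v>0$, put $\theta=e_v$, and let $T<s<T+\delta_v/(\alpha f)$. By Lemma~\ref{lem:allowance}(b), $s<\theta/\alpha$, so $v\in A_s$. At every $t\in(s,\theta)$ the request is still active, so $\Theta_v(t)<d(v,F_{t-})\le r_v+X(s-)$. Letting $t\uparrow\theta$ and using Lemma~\ref{lem:allowance}(b) again,
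\[
X(s-)-a_v(s)\ge\Theta_v(\theta)-2r_v-x_v(\theta/\alpha)\ge\lambda\delta_v\ge\lambda\alpha f\,(s-T),
\]
as required.

Let $I$ be the set of requests that are improving when they arrive. By Lemma~\ref{lem:comp},
\[
\E\sum_{v\in A_T}\delta_v\le\alpha f\,\E|I|.
\]
A request $v\in I$ buys, and its purchase lowers $X$ by at least $\lambda\alpha f(t_v-T)$. This decrease is counted in $Z$ once for each of the $N_v$ requests of $A_T$ that arrive at time $t_v$ or later. Hence
\[
\E[Z]\le\alpha f\,\E\sum_{v\in I}\big(1-\lambda N_v(t_v-T)\big).
\]
Every $v\in I$ satisfies $a_v(T)\le a_v(t_v)<X(T)=a_p(T)$. With $\omega_v=(1-\lambda N_v(t_v-T))^+$, we get
\begin{equation}\label{eq:omega}
\E[Z]\le\alpha f\,\E\sum_{v\in A_T}\one[a_v(T)<a_p(T)]\,\omega_v .
\end{equation}

Condition on the history up to and including $T$, and suppose $m=|A_T|-1\ge1$. The $m$ delays $t_v-T$ for $v\in A_T\setminus\{p\}$ are independent $\mathrm{Exp}(1)$ variables. For the $j$th of these requests to arrive, $N_v=m-j+1$ and
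\[
N_v(t_v-T)=\sum_{l=1}^j\frac{m-j+1}{m-l+1}\,E'_l\ \ge\ \sum_{l=1}^j\frac{E'_l}{j-l+1},
\]
where the $E'_l$ are independent $\mathrm{Exp}(1)$ variables. The last sum is distributed as the maximum of $j$ independent exponentials, whose distribution function is $(1-e^{-y})^j$. Therefore the conditional expectation of $\sum_{v\in A_T\setminus\{p\}}\omega_v$ is at most
\[
\sum_{j\ge1}\lambda\int_0^{1/\lambda}(1-e^{-y})^j\,dy=\lambda\int_0^{1/\lambda}(e^y-1)\,dy=\kappa .
\]
By symmetry, each $\omega_v$ has conditional expectation at most $\kappa/m$.

It follows that the right side of~\eqref{eq:omega} is at most $\alpha\kappa f\,\E[\Psi(T,A_T,p)]$, where
\[
\Psi(t,A,u)=\frac{|\{v\in A:a_v(t)<a_u(t)\}|}{|A|-1},
\]
and $\Psi=0$ if $|A|=1$. Each pair is counted at most once, so $\sum_{u\in A}\Psi(t,A,u)\le|A|/2$. Thus~\eqref{eq:pivot} gives $\E[\Psi(T,A_T,p)]\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
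We have $\kappa<0.327$, so $\Gamma+\alpha\kappa/2<3.23$. By Lemmas~\ref{lem:decomp} and~\ref{lem:over}, the requests of $C$ cost at most $3.23f+\rho R(C)$ in expectation. Adding these bounds for all clusters completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In this section all sites cost $1$ and the requests are independent uniform samples from a finite set. Given their multiset, such requests are in uniformly random order. A $\gamma$-competitive algorithm therefore satisfies $\E[\ALG]\le\gamma\,\E[\OPT]$ on them.

Every request will be within $3r$ of every site, for a small $r$. If $3rK\le1$ and $n\ge K$, then the instance is $K$-large. Indeed, a facility serving fewer than $K$ requests is not the only facility, and closing it would lower the cost.

\paragraph{Hidden hubs.}
Both metrics are shortest-path metrics on \emph{request points} and \emph{hubs}. Each hub is joined by edges to a nonempty set of request points. A facility at a hub \emph{touches} the points of that set. A facility at a request point touches only that point.

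\subsection{Known Horizon}
The bounds $2$ and $3$ are due to~\cite{KNR23} and~\cite{PT26}. We repeat their argument only to confirm that it applies to large clusters. This completes the proof of Theorem~\ref{thm:intro-large}.

\begin{theorem}[\cite{KNR23,PT26}]\label{thm:lb}
For every $K$, every algorithm has ratio at least $2$ on $K$-large instances of the uniform model, and at least $3$ on $K$-large instances of the general model.
\end{theorem}
\begin{proof}
Let $n$ be large and $r=n^{-1/2}$. Take $n^3$ request points at pairwise distance $2r$. For each nonempty set of at most $n$ of them, add a hub joined to the set by edges of length $r$. Then $\OPT\le1+rn$. In the uniform model put $q=2$. In the general model, let only the hubs be sites and put $q=3$. A facility is at distance at least $qr$ from every request point that it does not touch.

Call a round \emph{lucky} if at most $n$ facilities are open at its start and one of them touches the request. The expected number of lucky rounds is at most $1$. If the algorithm opens more than $n$ facilities, it pays more than $qrn$. Otherwise each unlucky round costs at least $\min\{1,qr\}=qr$. So $\E[\ALG]\ge qr(n-1)$, and the claim follows as $n\to\infty$.
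\end{proof}

\subsection{Unknown Horizon}
We now embed a rent-or-buy decision in the metric. The distances are chosen so that a hub spanning several groups is useless for requests that it does not touch.

\begin{theorem}[Unknown-horizon lower bound]\label{thm:horizon}
For every $K$, every randomized algorithm that is not given $n$ has ratio at least $4/(2-e^{-2})$ on $K$-large instances of the uniform model.
\end{theorem}
\begin{proof}
Let $m\ge3K$ be an integer and $r=1/m$. Take $m$ groups of $2m^4$ request points each. Points in the same group are at distance $r$, and points in different groups are at distance $2r$. For every nonempty set of at most $m^3$ request points, add a \emph{global} hub with edges of length $r$. If the set lies within one group, also add a \emph{local} hub with edges of length $r/2$, and regard it as belonging to that group. The hubs do not shorten any distance between request points.

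Consider a facility and a request point that it does not touch. Their distance is at least $r$ if the facility belongs to the group of the point. Otherwise, and in particular for a global hub, it is at least $2r$.

For $n\le m^3$ requests, we can open either one global hub or at most $m$ local hubs. Hence $\OPT\le\min\{1+rn,\ m+rn/2\}$. The algorithm does not know $n$, so its cost $\ALG_n$ on $n$ requests is its cost on the first $n$ requests of one long sequence. If its ratio is $\gamma$, then
\begin{equation}\label{eq:upper}
\E[\ALG_n]\le\gamma\big(2+\min\{rn,\ m+rn/2\}\big)\qquad(1\le n\le m^3).
\end{equation}
For $n<K$ this follows from $\E[\ALG_n]\le\E[\ALG_K]\le2\gamma$.

Let $O_j$ be the facilities open after $j$ requests, and put $y_j=\E|O_j|/m$. The next request $v$ lies in a group that has a facility with probability at most $y_j$. It is touched with probability at most $my_j\cdot m^3/(2m^5)=ry_j/2$. Thus
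\[
\E[\min\{2r,d(v,O_j)\}]\ge2r-r(1+r)y_j .
\]
Whether or not it opens a facility, the round of $v$ costs at least $(1-2r)|O_{j+1}\setminus O_j|+\min\{2r,d(v,O_j)\}$. Summing over the rounds,
\begin{equation}\label{eq:lower}
\E[\ALG_n]\ge2rn+\frac{1-2r}{r}\,y_n-r(1+r)\sum_{j=1}^{n-1}y_j .
\end{equation}

Let $a=(1+r)/(1-2r)$ and $w_n=e^{-ar^2n}$. Multiply~\eqref{eq:lower} by $w_n$ and sum over $n\le m^3$. Since $\sum_{n>j}w_n\le w_j/(ar^2)$, each $y_j$ has a nonnegative coefficient in the result. Together with~\eqref{eq:upper}, this gives
\[
\sum_{n=1}^{m^3}w_n\cdot2rn\le\gamma\sum_{n=1}^{m^3}w_n\big(2+\min\{rn,\ m+rn/2\}\big).
\]
Multiply by $r^3$, substitute $x=r^2n$, and let $m\to\infty$. The Riemann sums converge, and we obtain
\[
2=\int_0^\infty2xe^{-x}\,dx\le\gamma\int_0^\infty\min\Big\{x,\,1+\frac x2\Big\}e^{-x}\,dx=\gamma\Big(1-\frac{e^{-2}}{2}\Big).\qedhere
\]
\end{proof}

\end{document}
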